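\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\tM}{\widetilde{\mathscr{M}}}
\newcommand{\tT}{\widetilde{\mathscr{T}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{proposition}{Proposition}[section]
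\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem*{corollaryintro*}{Corollary}
\numberwithin{equation}{section}

\title[Higgs bundles on K\"ahler manifolds]{The Stratification and the Normalization of the Moduli Space of Higgs Bundles on a Compact K\"ahler Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Fan, the moduli space of Higgs bundles on a compact Riemann surface is a stratified complex symplectic space. We determine what becomes of this statement for a compact K\"ahler manifold of any dimension and any complex reductive group. Orbit types, refined by one cohomological invariant, give a complex Whitney stratification by hyperk\"ahler manifolds. From dimension two on, the Poisson brackets of the strata need not glue. However, the normalization of the moduli space is always a stratified complex symplectic space, it has symplectic singularities, and its leaves are hyperk\"ahler. In particular, the normalized character variety of every K\"ahler group has symplectic singularities.
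\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A hyperk\"ahler quotient by an action with nontrivial stabilizers is usually singular, but its singularities are well organized. Building on the work of Sjamaar--Lerman \cite{SL}, Mayrand \cite{May} proved in finite dimensions that orbit types cut such a quotient into hyperk\"ahler manifolds and make it a \emph{stratified complex symplectic space}. This means a reduced complex space with a complex Whitney stratification, a holomorphic symplectic form on each stratum, and a Poisson bracket on the structure sheaf for which every stratum is a Poisson subspace. Fan \cite{Fan2} proved the same for the moduli space of Higgs vector bundles on a compact Riemann surface of genus at least two. Both proofs rest on a local model whose only equation is the vanishing of a complex moment map.

Our aim is to remove the restrictions on the dimension and on the group in Fan's theorem. Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n\geq1$. Let $G$ be a complex reductive group, not necessarily connected, with maximal compact subgroup $K$. Fix a smooth principal $K$-bundle $P$ on $X$, and write $\fk_P=\ad P$ and $\g_P=\fk_P\otimes\C$. Let $\sC$ be the space of pairs $a=(A,\Phi)$, where $A$ is a connection on $P$ and $\Phi\in\Omega^{1,0}(\g_P)$. Each pair defines operators
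\[
D''=\bar\partial_A+\Phi,\qquad D'=\partial_A+\Phi^*,\qquad D_\lambda=D''+\lambda D'\quad(\lambda\in\C).
\]
We call $a$ \emph{harmonic} if the curvature of $D_\lambda$ vanishes for all $\lambda$. The moduli space $\M$ is the quotient of the set of harmonic pairs by the gauge group $\G$ of $P$. By the Hitchin--Kobayashi correspondence \cite{Hit,Sim92}, its points are the polystable $G$-Higgs bundles of the given topological type, which must have vanishing rational Chern classes.

For each $\lambda\in\PP^1$, Kuranishi charts give $\M$ the structure of a reduced complex space $\M_\lambda$ (Section~\ref{sec:slice}). The space $\M_0$ is the moduli space of Higgs bundles. On a curve its charts are those of \cite{Fan1}, and for projective $X$ they are the reductions of Simpson's local models \cite[\S10]{Sim94}. The space $\M_1$ is the part of the reduced character variety $\Hom(\pi_1X,G)\git G$ with topological type $P$.

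When $n\geq2$, the local models involve quadratic equations beyond the moment map, and orbit types no longer suffice. We define the \emph{type} of $[a]\in\M$ to be the pair
\[
\bigl(\text{conjugacy class of the stabilizer }\G_a\text{ in }\G,\quad h^1(a)\bigr),
\]
where $h^1(a)=\dim H^1(\Omega^\bullet(\g_P),D'')$. The \emph{strata} of $\M$ are the connected components of the sets on which the type is constant. We call a stratification \emph{locally trivial} if, near each point, the stratified space is biholomorphic to the product of the stratum through that point with a transverse stratified space.

\begin{theoremintro}\label{thm:A}
For every $\lambda\in\PP^1$, the strata form a locally trivial complex Whitney stratification of $\M_\lambda$. Each stratum is a hyperk\"ahler manifold for the $L^2$-metric, and its complex structures are the ones induced by the spaces $\M_\lambda$.
\end{theoremintro}

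Every stratum therefore has a holomorphic Poisson bracket. Whether these brackets glue depends on the dimension of $X$.

\begin{theoremintro}\label{thm:B}\
\begin{enumerate}
\item Let $n=1$. Then the strata are the components of the orbit types, and they make $\M_\lambda$ a stratified complex symplectic space, for every genus, every $G$ and every $\lambda$.
\item For every $n\geq2$, there are a projective manifold $X$ of dimension $n$ and a stable Higgs bundle of rank two on $X$ near which each $\M_\lambda$ is isomorphic to the product of $\C^8$ with two copies of $\C^6$ meeting transversally at a point. The orbit type is constant near this bundle, and no stratification makes $\M_\lambda$ a stratified complex symplectic space.
\end{enumerate}
\end{theoremintro}

Our main result is that this failure always disappears after normalization. Recall from Beauville \cite{Bea} that a normal complex space has \emph{symplectic singularities} if its regular locus carries a holomorphic symplectic form that extends holomorphically to a resolution. Such singularities are rational and Gorenstein.

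\begin{theoremintro}\label{thm:C}
The normalizations $\tM_\lambda$ of the spaces $\M_\lambda$ have a common underlying topological space $\tM$, and the following hold.
\begin{enumerate}
\item The symplectic form on the open strata defines a Poisson bracket on the structure sheaf of $\tM_\lambda$. Each germ of $\tM_\lambda$ is Poisson isomorphic to an affine cone at its vertex, with a bracket of weight $-2$.
\item The symplectic leaves do not depend on $\lambda$, and they form a locally trivial complex Whitney stratification of $\tM_\lambda$.
\item The space $\tM_\lambda$ has symplectic singularities.
\item Every leaf is a hyperk\"ahler manifold. On a dense open subset of the leaf, the normalization map is a local hyperk\"ahler isometry to a stratum of $\M$.
\end{enumerate}
\end{theoremintro}

Thus the $L^2$-metric extends smoothly along each leaf, even where the leaf passes over a jump of the stabilizer. Taking $\lambda=0$ and $\lambda=1$ gives the following.

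\begin{corollaryintro*}
For every compact K\"ahler manifold $X$ and every complex reductive group $G$, the normalizations of the moduli space of $G$-Higgs bundles and of the character variety $\Hom(\pi_1X,G)\git G$ are stratified complex symplectic spaces with hyperk\"ahler strata, and they have symplectic singularities.
\end{corollaryintro*}

The closest earlier results are as follows. On curves, Cao \cite{Cao} extended Fan's theorem to the universal $\mathrm{SL}_r$ moduli space over Teichm\"uller space, and symplectic singularities are known; see \cite{BS,HSS,Nam}. In higher dimensions, the quadratic local models are due to Goldman--Millson \cite{GM} and Simpson \cite{Sim92,Sim94}, and the hyperk\"ahler metric on the smooth stable locus is due to Fujiki \cite{Fuj}. Verbitsky \cite{Ver} proved that a singular hyperk\"ahler variety, such as a moduli space of stable hyperholomorphic bundles, has a smooth hyperk\"ahler normalization. Theorem~\ref{thm:C} is an analogue of his theorem in the presence of reductive stabilizers, where the normalization is in general singular. Symplectic singularities of the normalized identity component were recently obtained for projective manifolds with nilpotent fundamental group by Bolognese et al.\ \cite{BFG}; see also \cite{FGZ} for abelian varieties. There the normalization is an explicit quotient by the Weyl group. We make no assumption on the fundamental group or on the component.

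We point out two limits of our results. First, the condition on Chern classes cannot be dropped. On $\PP^2$, stable bundles of rank two with $c_1=0$ and $c_2=k\geq2$ admit no nonzero Higgs field, and their moduli space has odd dimension $4k-3$. Second, on a curve the local models are symplectic quotients of linear representations. We do not know whether this holds for the cones in Theorem~\ref{thm:C} when $n\geq2$.

For Theorem~\ref{thm:A}, we build charts on the twistor space $\PP^1\times\M$ of Deligne and Simpson \cite{Sim97}. They use a perturbation of the Kuranishi slice of the kind found in Sz\'ekelyhidi \cite{Sze}. In such a chart the locus of constant type is the kernel of the cup product, which is a quaternionic subspace, and the chart is a product along it. The description of cohomology jumps by cup products follows Budur--Wang \cite{BW}. These steps occupy Sections~\ref{sec:prelim}--\ref{sec:hk}.

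For Theorem~\ref{thm:C}, the key point is that all strata have even complex dimension. The bracket on the open strata is therefore defined outside codimension two, and it extends to the normalization. The local models are cones, and their grading controls the leaves, the volume near the singularities, and the normal bundles of twistor lines. This is carried out in Section~\ref{sec:poisson}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:dimension}.

Throughout, $p$-forms are completed in the Sobolev norm $L^2_{k+1-p}$ and gauge groups in $L^2_{k+1}$, for a fixed $k>3n$. By elliptic regularity, harmonic pairs are gauge equivalent to smooth ones and the topology of $\M$ does not depend on $k$. The action of $\G$ is proper, so $\M$ is Hausdorff. All complex spaces are reduced. One may also prescribe a central curvature, as needed for bundles of nonzero degree on a curve. To do so, subtract a fixed closed central $\fk$-valued $(1,1)$-form from $F^1$ below. The proofs of Theorems~\ref{thm:A}, \ref{thm:B}(1) and~\ref{thm:C} are unchanged.

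\section{Preliminaries}\label{sec:prelim}

\subsection{Curvature and moment maps}
Write $\Omega^p=\Omega^p(\g_P)$. Fix an invariant inner product on $\fk$, and let $\beta$ be its complex bilinear extension. Let $c$ be the conjugation of $\Omega^\bullet$ that fixes $\Omega^\bullet(\fk_P)$, so that $\Phi^*=-c\Phi$. Define $j=(-1)^pc$ on forms of type $(p,q)$. This is an antilinear automorphism of the graded Lie algebra $\Omega^\bullet$, with
\[
j^2=(-1)^{\deg},\qquad jD''j^{-1}=D',\qquad jD'j^{-1}=-D''.
\]
On $\Omega^1$ we have the Hermitian $L^2$-product $\langle\cdot,\cdot\rangle$ and the skew form
\[
\sigma(x,y)=\int_X\beta(x\wedge y)\wedge\frac{\omega^{n-1}}{(n-1)!}.
\]
They satisfy
\begin{equation}\label{eq:sigma}
\sigma(x,jy)=i\langle x,y\rangle,\qquad \sigma(jx,jy)=-\overline{\sigma(x,y)}.
\end{equation}

We identify a tangent vector to $\sC$ with the variation $x\in\Omega^1$ of $D''$. Then $i$, $j$ and $\langle\cdot,\cdot\rangle$ give the flat hyperk\"ahler structure of $\sC$. The variation of $D_\lambda$ is $x+\lambda jx$, which is a real linear isomorphism in $x$. So, for fixed $\lambda$, a point of $\sC$ is the same as an operator $D_\lambda+y$ with $y\in\Omega^1$. The complex gauge group $\G^\C$ acts on these operators on the right by conjugation, holomorphically in all variables including $\lambda$.

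Let $F_\lambda=F^0+\lambda F^1+\lambda^2F^2\in\Omega^2$ be the curvature of $D_\lambda$. Adding $y$ to $D_\lambda$ adds $D_\lambda y+\frac12[y,y]$ to the curvature. Put $\widehat D_\lambda=jD_\lambda j^{-1}=D'-\bar\lambda D''$. The curvature of $sD_\lambda+t\widehat D_\lambda$ is
\[
s^2F_\lambda+stR_\lambda+t^2jF_\lambda,\qquad R_\lambda=(1-|\lambda|^2)F^1+2\lambda F^2-2\bar\lambda F^0 .
\]
We have $jR_\lambda=-R_\lambda$, so $m_\lambda=\Lambda R_\lambda$ lies in $\Omega^0(\fk_P)$. If $D_\lambda$ varies by $y$, then $R_\lambda$ varies by $\widehat D_\lambda y+D_\lambda jy$. Integration by parts and \eqref{eq:sigma} give the moment map identity
\begin{equation}\label{eq:moment}
d(m_\lambda,\xi)_{L^2}(y)=-2\Imag\langle y,D_\lambda\xi\rangle,\qquad \xi\in\Omega^0(\fk_P).
\end{equation}
We assume from now on that $\M$ is not empty. The next lemma is the usual Chern--Weil argument of \cite[\S1]{Sim92}.

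\begin{lemma}\label{lem:HR}
If $F_\lambda=0$ and $m_\lambda=0$ at a point of $\sC$ for one value of $\lambda$, then this point is harmonic.
\end{lemma}
\begin{proof}
It suffices to show that $R=R_\lambda$ vanishes. This is clear if $n=1$. Let $n\geq2$, and let $F$ be the curvature of $sD_\lambda+t\widehat D_\lambda$. By the Bianchi identity and Stokes' theorem, $\int_X\beta(F\wedge F)\wedge\omega^{n-2}$ is constant on $\sC$. It vanishes at a harmonic pair, hence everywhere. At our point this gives $\int_X\beta(R\wedge R)\wedge\omega^{n-2}=0$. Now $R$ is primitive, $cR^{1,1}=R^{1,1}$ and $cR^{2,0}=-R^{0,2}$. By the Hodge--Riemann relations, the integrand is $-(n-2)!\,|R|^2$ times the volume form.
\end{proof}

\subsection{The Kuranishi map}
Fix a harmonic pair $a$. The K\"ahler identities $D''^*=-i[\Lambda,D']$ and $D'^*=i[\Lambda,D'']$ hold \cite[\S2]{Sim92}. Thus $D''^*$ anticommutes with $D'$, the operators $D'$ and $D''$ have the same Laplacian $\Delta$, and the Laplacian of $D_\lambda$ is $(1+|\lambda|^2)\Delta$. In particular, $h^1(a)$ can be computed with any $D_\lambda$.

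Let $\bH^p$ be the harmonic spaces, $\Pi$ the harmonic projection and $\Gamma$ the Green operator. They are compatible with $j$. The stabilizer $H=\G_a$ is a compact Lie group, and its Lie algebra $\h$ satisfies $\h^\C=\bH^0$. The group $H^\C$ commutes with $D'$ and $D''$, hence with their adjoints and with $\Pi$ and $\Gamma$. Set
\[
V=\bH^1,\qquad Z=\{v\in V:\Pi[v,v]=0\},\qquad Y=Z\git H^\C,
\]
and let $\pi\colon V\to V\git H^\C$ be the quotient map. We write $v\xi=[v,\xi]$ for the infinitesimal action.

On a small ball $B\subset V$ about $0$, the equation
\[
\theta(v)=v-\tfrac12D''^*\Gamma[\theta(v),\theta(v)]
\]
has a unique small solution. The map $\theta\colon B\to\Omega^1$ is holomorphic. It commutes with $H$, and with elements of $H^\C$ near the identity. The following is a form of the results of \cite{GM,Sim92,BW}. We include a proof because we need one map $\theta$ that serves all $\lambda$.

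\begin{proposition}\label{prop:kur}
If $B$ is small enough, the following hold for all $\lambda\in\C$.
\begin{enumerate}
\item The form $\theta(v)-v$ is $D'$-exact, and $\theta^*\sigma=\sigma|_V$.
\item Let $x\in\Omega^1$ be small, with $D''^*x=0$. Then $D_\lambda+x$ is flat if and only if $x=\theta(v)$ for some $v\in Z$.
\item For $v\in Z\cap B$, the complexes $(\Omega^\bullet,D_\lambda+\ad\theta(v))$ and $(\bH^\bullet,\Pi\ad v)$ have isomorphic cohomology.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) For $x=\theta(v)$ we have $D'x=D''^*\Gamma[D'x,x]$. Since $x$ is small, $D'x=0$. As $x-v$ is orthogonal to $V$, it is $D'$-exact. The form $\sigma$ pairs $D'$-exact and $D'$-closed forms to zero, which gives the second claim. Note also that $\Pi[x,x]=\Pi[v,v]$.

(2) Suppose that $D_\lambda x+\frac12[x,x]=0$. Apply $D''^*\Gamma$ and use $D''^*D'x=-D'D''^*x=0$. We obtain $x=\theta(v)$ with $v=\Pi x$. Applying $\Pi$ instead shows that $v\in Z$. Conversely, let $v\in Z$ and $x=\theta(v)$. The curvature is $f=D''x+\frac12[x,x]$. The Hodge decomposition of $[x,x]$ and the Jacobi identity give
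\[
f=\tfrac12D''^*\Gamma D''[x,x]=D''^*\Gamma[f,x].
\]
Hence $f=0$.

(3) The differential $d_v=D_\lambda+\ad\theta(v)$ anticommutes with $D'$. On the closed subcomplex $\im D'$ it equals $D''+\ad\theta(v)$. The operator $S=D''^*\Gamma$ preserves $\im D'$ and satisfies $D''S+SD''=1$ there. For small $v$, the chain map $d_vS+Sd_v$ is therefore invertible on $\im D'$, so this subcomplex is acyclic. Since $\Omega^\bullet/\ker D'$ is a shift of $\im D'$, both maps in
\[
\Omega^\bullet\longleftarrow\ker D'\longrightarrow\ker D'/\im D'=\bH^\bullet
\]
are quasi-isomorphisms. The induced differential on $\bH^\bullet$ is $\Pi\ad v$.
\end{proof}

We will use three standard facts about a reductive group $H^\C$ acting on an affine variety \cite{Luna,Sch}. First, the quotient map sends a neighborhood of a point with closed orbit onto a neighborhood of its image. Second, the stabilizers of closed orbits fall into finitely many conjugacy classes, and the corresponding subsets of the quotient are locally closed. Third, Luna's slice theorem gives the following descent property, also with holomorphic parameters.
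\begin{itemize}
\item[(D)] Let $v$ have a closed orbit. A holomorphic germ at $v$ that is locally constant along orbits, and invariant under a maximal compact subgroup of the stabilizer of $v$, is pulled back from a holomorphic germ on the quotient.
\end{itemize}

\section{A local slice theorem}\label{sec:slice}

Keep the harmonic pair $a$ fixed, and let $\D=\{|\lambda|\leq2\}$. Since $\D$ is compact, the neighborhoods below can be chosen uniformly in $\lambda\in\D$.

\subsection{Zeros of the moment map}
By \eqref{eq:moment}, the derivative of $s\mapsto m_\lambda(D_\lambda e^{is})$ at $0\in\Omega^0(\fk_P)$ is $-2(1+|\lambda|^2)\Delta$. So, for $v\in B$, there is a unique small $s=s(\lambda,v)$ orthogonal to $\h$ such that the point $\Psi_\lambda(v)\in\sC$ with operator
\[
(D_\lambda+\theta(v))\,e^{is}
\]
satisfies $m_\lambda(\Psi_\lambda(v))\in\h$. Put $\nu_\lambda=m_\lambda\circ\Psi_\lambda\colon B\to\h$. These maps are smooth and $H$-equivariant. We have $s(\lambda,v)=O(|v|^2)$, because $dm_\lambda$ vanishes on harmonic forms. In terms of the operators, the derivative of $\Psi_\lambda$ at $0$ is therefore the inclusion of $V$.

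\begin{lemma}\label{lem:real}
If $B$ is small and $\Psi_\lambda(v_1)u=\Psi_\lambda(v_2)$ with $u\in\G$, then $u\in H$ and $v_1u=v_2$. In particular, the stabilizer of $\Psi_\lambda(v)$ in $\G$ is $H_v$.
\end{lemma}
\begin{proof}
By properness, $u$ is close to $H$. Using equivariance, we may assume that $u=e^\eta$ with $\eta$ small and orthogonal to $\h$. The map $(v,\eta)\mapsto\Psi_\lambda(v)e^\eta$ has derivative $(v,\eta)\mapsto v+D_\lambda\eta$ at the origin. This derivative is injective with closed image, so the map is injective near the origin. Hence $\eta=0$ and $v_1=v_2$.
\end{proof}

\begin{lemma}\label{lem:zeros}
There are a ball $B_r\Subset B$ and an open neighborhood $U$ of $0$ in $V\git H^\C$ with the following property. For $(\lambda,y)\in\D\times U$, the zeros of $\nu_\lambda$ in $B_r\cap\pi^{-1}(y)$ form exactly one $H$-orbit, which depends continuously on $(\lambda,y)$. Each such zero $v$ has a closed $H^\C$-orbit and stabilizer $(H_v)^\C$.
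\end{lemma}
\begin{proof}
Let $\varpi$ be the pullback of $-2\Imag\langle\cdot,\cdot\rangle$ by $\Psi_\lambda$. By \eqref{eq:moment} and equivariance,
\[
d(\nu_\lambda,\xi)_v(w)=\varpi_v(w,v\xi),\qquad\xi\in\h.
\]
After shrinking $B$, we have $\varpi_v(iw,w)\leq-|w|^2$. This has two consequences. First, integration along the ray from $0$ to $v$ shows that
\begin{equation}\label{eq:ray}
v\xi=0\quad\Longrightarrow\quad(\nu_\lambda(v),\xi)=0.
\end{equation}
Second, as long as the path $v_t=ve^{it\xi}$ stays in $B$,
\begin{equation}\label{eq:mono}
\frac{d}{dt}(\nu_\lambda(v_t),\xi)\leq-|v_t\xi|^2.
\end{equation}
Recall also that $|v_t|^2$ is convex in $t$.

Fix $B_r\Subset B$, and let $v\in\overline B_r$ be a zero of $\nu_\lambda$. Suppose that its orbit is not closed. By the Hilbert--Mumford criterion, there is $\xi\in\h$ such that $v_t$ converges, as $t\to\infty$, to a point $v_\infty$ outside the orbit. By convexity the path stays in $\overline B_r$. Since $v_\infty\xi=0$, the function $(\nu_\lambda(v_t),\xi)$ starts at $0$ and tends to $0$. Then \eqref{eq:mono} forces $v\xi=0$, a contradiction.

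Two zeros in $\overline B_r$ with the same image under $\pi$ thus have the form $v$ and $ve^{i\xi}h$, with $\xi\in\h$ and $h\in H$. The path $v_t$, $0\leq t\leq1$, stays in $\overline B_r$ and joins two zeros, so again $v\xi=0$. This proves uniqueness. Applied to two equal zeros, it gives the claim on stabilizers.

The only closed orbit in $\pi^{-1}(0)$ is the origin, so $\nu_\lambda$ has no zero on $\partial B_r\cap\pi^{-1}(0)$. By compactness, there are $\delta>0$ and $U$ such that $|\nu_\lambda|>\delta$ on $\partial B_r\cap\pi^{-1}(U)$ for all $\lambda\in\D$. Shrink $U$ so that every fiber over $U$ contains a point of $B_r$ at which $|\nu_\lambda|<\delta$ for all $\lambda\in\D$. The minimum of $|\nu_\lambda|^2$ on $\overline B_r\cap\pi^{-1}(y)$ is then attained at some $v\in B_r$. Take $\xi=\nu_\lambda(v)$. Minimality and \eqref{eq:mono} give $v\xi=0$, and \eqref{eq:ray} gives $\xi=0$. This proves existence. Continuity follows from uniqueness and the compactness of the zero set in $\D\times\overline B_r$.
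\end{proof}

\subsection{Charts}
If $y\in U\cap Y$, then the zero $v$ given by Lemma~\ref{lem:zeros} lies in $Z$. By Proposition~\ref{prop:kur} and Lemma~\ref{lem:HR}, $\Psi_\lambda(v)$ is harmonic. We define
\[
\varphi_a(\lambda,y)=(\lambda,[\Psi_\lambda(v)])\in\C\times\M .
\]
This map is continuous, and it is injective by Lemma~\ref{lem:real}.

To invert it, note that $D''^*D_\lambda=\Delta$ on $\Omega^0$. Hence, for small $x$, there is a unique small $\eta\perp\bH^0$ such that
\[
(D_\lambda+x)e^\eta=D_\lambda+x',\qquad D''^*x'=0.
\]
Put $\kappa_a(\lambda,D_\lambda+x)=\pi(\Pi x')$. This map is holomorphic and $H$-invariant, and it sends flat operators to $Y$. It is locally constant along $\G^\C$-orbits. Indeed, the products $e^\eta e^\xi$ with $\eta\perp\bH^0$ and $\xi\in\h^\C$ give coordinates on $\G^\C$ near the identity, and $e^\xi$ preserves the condition $D''^*x'=0$.

\begin{theorem}\label{thm:chart}
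After shrinking $U$, the map $\varphi_a$ is an open embedding of $\D^\circ\times(U\cap Y)$. Its inverse is induced by $\kappa_a$ on harmonic pairs near $a$. For such a pair, the vector $\Pi x'$ has a closed $H^\C$-orbit.
\end{theorem}
\begin{proof}
Let $b$ be a harmonic pair near $a$. By Proposition~\ref{prop:kur}(2), its operator is $(D_\lambda+\theta(v))g$, where $v=\Pi x'\in Z$ and $g$ is near the identity. Write $g=e^\xi e^{is}u$ with $\xi\in\h^\C$, $s\in\Omega^0(\fk_P)$ orthogonal to $\h$, and $u\in\G$, all three factors being near the identity. Then $bu^{-1}$ has operator $(D_\lambda+\theta(ve^\xi))e^{is}$ and satisfies $m_\lambda=0$. By the uniqueness of $s(\lambda,\cdot)$, we get $bu^{-1}=\Psi_\lambda(ve^\xi)$ and $\nu_\lambda(ve^\xi)=0$. So $v$ has a closed orbit, and $\varphi_a(\lambda,\pi(v))=(\lambda,[b])$. Thus the image of $\varphi_a$ contains a neighborhood of $\D\times\{[a]\}$ in $\D\times\M$ on which $\kappa_a$ induces a continuous inverse.
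\end{proof}

We shrink $U$ further so that all the pairs $\Psi_\lambda(v)$ used in the chart lie in the neighborhood of $a$ considered in this proof.

\subsection{The twistor space}
Let $\T=\PP^1\times\M$, and let $\tau(\lambda,[b])=(-1/\bar\lambda,[b])$. The map $j$ induces an antiholomorphic automorphism of $Y$. In the coordinate $\lambda'=1/\lambda$, define a second chart by
\begin{equation}\label{eq:tau}
\varphi_a'(-\bar\lambda,jy)=\tau\varphi_a(\lambda,y).
\end{equation}
Conjugation by $j$ shows that $\varphi'_a$ is the chart obtained by repeating the construction for the operators $D'+\lambda'D''$, with Kuranishi map $j\theta j^{-1}$. On the overlap, $D'+\lambda'D''=\lambda^{-1}D_\lambda$.

\begin{proposition}\label{prop:twistor}
The charts $\varphi_a$ and $\varphi_a'$ make $\T$ a reduced complex space that is locally a product over $\PP^1$. The involution $\tau$ is antiholomorphic, and the lines $\PP^1\times\{[a]\}$ are holomorphic. Near the line of $a$, the transition from $\varphi_a$ to $\varphi'_a$ is induced by an $H$-equivariant holomorphic map
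\begin{equation}\label{eq:transition}
T_\lambda(v)=\lambda^{-1}v+O(|v|^2).
\end{equation}
\end{proposition}
\begin{proof}
Let $(\lambda_0,[b])$ lie in the charts of $a$ and $a_1$. After a unitary change of gauge, $b=\Psi_{\lambda_0}(v_0)$ for the first chart, and $b$ has the same form for the second. For $(\lambda,v)\in\C\times Z$ near $(\lambda_0,v_0)$, set
\[
f(\lambda,v)=\kappa_{a_1}\bigl(\lambda,(D_\lambda+\theta(v))e^{is(\lambda_0,v_0)}\bigr).
\]
This germ is holomorphic and locally constant along $H^\C$-orbits. It is invariant under $H_{v_0}$, since Lemma~\ref{lem:real} gives $H_{v_0}=\G_b\subset\G_{a_1}$. By (D), it descends to a holomorphic germ on $\C\times Y$.

If $\nu_\lambda(v)=0$, the operator in the formula differs from that of $\Psi_\lambda(v)$ by a gauge transformation near the identity. So $f$ agrees there with the transition map. By Lemma~\ref{lem:zeros}, such points cover a neighborhood of $(\lambda_0,\pi(v_0))$. Hence the transition map is holomorphic.

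The same argument compares charts of the two kinds, after multiplying operators by $\lambda^{-1}$. When both are centered at $a$, the map $T_\lambda$ puts $\lambda^{-1}\theta(v)$ in the gauge $D'^*x'=0$ and takes the harmonic part. To first order the gauge change is exact, which gives \eqref{eq:transition}. The remaining claims are visible in the charts.
\end{proof}

We define $\M_\lambda$ to be the fiber of $\T$ over $\lambda$.

\begin{proposition}\label{prop:betti}
Holonomy identifies $\M_1$ with the union of those connected components of the reduced character variety that have topological type $P$.
\end{proposition}
\begin{proof}
Holonomy is a bijection by Corlette's theorem \cite{Cor}. It is holomorphic in each chart, because the flat connections $D_1+\theta(v)$ depend holomorphically on $v$.

Let $\rho$ be the holonomy of $a$. Its conjugacy class is closed, and its centralizer is $H^\C$. The representations $\rho'$ near $\rho$ are the holonomies of a holomorphic family of flat connections through $D_1$, obtained by trivializing their flat bundles with a partition of unity. Compose this family with $\kappa_a$. Conjugating $\rho'$ by an element of $G$ near $H$ changes the connection by a gauge transformation near $H$, so the resulting germ satisfies the hypotheses of (D). It descends to a holomorphic map from the character variety to $Y$. This map is a local inverse to holonomy, since nearby flat connections with the same holonomy differ by a gauge transformation near the identity.
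\end{proof}

\section{Complex Whitney stratification}\label{sec:whitney}

We begin with a criterion that will be applied to both $\M_\lambda$ and $\tM_\lambda$.

\begin{lemma}\label{lem:whitney}
Let $f$ be a function on a complex space $S$. Suppose that each germ $(S,p)$ is isomorphic to $(\C^d\times S',(0,p'))$, where $S'$ is an affine variety, in such a way that:
\begin{enumerate}
\item $f$ is pulled back from a function on $S'$ with finitely many values and constructible level sets;
\item the level set through $p'$ is $\{p'\}$.
\end{enumerate}
Then the connected components of the level sets of $f$ form a locally trivial complex Whitney stratification.
\end{lemma}
\begin{proof}
By (2), the components are locally closed submanifolds. By (1), they are locally finite and have analytic closures and boundaries. Small translations in $\C^d$ preserve each of them, which gives local triviality.

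Let $Q_1$ and $Q_2$ be two components. By translation invariance, $Q_1\cap\overline{Q_2}$ is open in $Q_1$. It is also closed, so the frontier condition holds. For the same reason, the set of points of $Q_1$ at which the pair $(Q_2,Q_1)$ fails Whitney's conditions is open in $Q_1$. It is nowhere dense by Whitney's theorem \cite{Whi}, so it is empty.
\end{proof}

For a harmonic pair $a$, define
\[
W=W_a=\{w\in V^H:\Pi[w,v]=0\text{ for all }v\in V\}.
\]
This subspace is invariant under $j$, so it is quaternionic and has even complex dimension. Its orthogonal complement $V'$ is $H^\C$-invariant. By \eqref{eq:sigma}, $\sigma$ is nondegenerate on $W$ and $\sigma(W,V')=0$. Since $\Pi[w+v',w+v']=\Pi[v',v']$, we have
\begin{equation}\label{eq:product}
Z=W\times Z',\qquad Y=W\times Y',
\end{equation}
where $Z'=Z\cap V'$ and $Y'=Z'\git H^\C$.

\begin{proposition}\label{prop:types}
The type of $\varphi_a(\lambda,(w,y'))$ depends only on $y'$. It is given by a function on $Y'$ with finitely many values and constructible level sets. It equals the type of $a$ if and only if $y'=0$.
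\end{proposition}
\begin{proof}
Let $v=w+v'$ be a zero of $\nu_\lambda$ over $(w,y')$, and let $b=\Psi_\lambda(v)$. By Lemma~\ref{lem:real} and Proposition~\ref{prop:kur}(3),
\[
\G_b=H_v,\qquad
h^1(b)=\dim\ker(\Pi\ad v|_{\bH^1})-\operatorname{rank}(\ad v|_{\bH^0}).
\]
Neither expression changes if $v$ is replaced by $v'$. The second is constant on $H^\C$-orbits and constructible in $v'$.

By Lemma~\ref{lem:zeros}, $H_v$ is a maximal compact subgroup of the stabilizer of $v$ in $H^\C$. Two subgroups of $H$ that are conjugate in $H^\C$ are conjugate in $H$, by the polar decomposition. So the conjugacy class of $\G_b$ is determined by the stabilizer class of the closed orbit over $y'$. This proves the first two claims.

A closed subgroup of $H$ that is isomorphic to $H$ equals $H$. Thus $\G_b$ is conjugate to $H$ if and only if $v\in V^H$. In that case $\ad v$ vanishes on $\bH^0$, and $h^1(b)=\dim V$ if and only if $v\in W$.
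\end{proof}

By Lemma~\ref{lem:whitney}, and by the symmetry $\tau$ for $\lambda=\infty$, this proves the first assertion of Theorem~\ref{thm:A}. It also shows that, for each stratum $Q$, the set $\PP^1\times Q$ is a complex submanifold of $\T$. In the charts centered at a point $[a]\in Q$, it is an open subset of $\D^\circ\times W_a$.

\section{The hyperk\"ahler structure}\label{sec:hk}

Let $Q$ be a stratum and let $\lambda\in\D^\circ$. The chart centered at $[b]\in Q$ identifies the tangent space of $Q\subset\M_\lambda$ at $[b]$ with $W_b$. Let $\sigma_Q$ be the $2$-form whose value at $[b]$ is $\sigma|_{W_b}$. We need to compute it in charts centered at other points, possibly outside $Q$.

\begin{lemma}\label{lem:form}
In any chart $\varphi_a(\lambda,\cdot)$, the map $\pi\colon Z\to Y$ has local holomorphic sections $v$ over $Q$ with values in closed orbits. For every such section, $\sigma_Q=v^*\sigma$.
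\end{lemma}
\begin{proof}
We first show that two such sections $v_1,v_2$ give the same form. The analytic set $\{(y,h):v_1(y)h=v_2(y)\}$ surjects onto their common domain. By Sard's theorem, it has local holomorphic sections $h(y)$ near a dense set of points. The form $\sigma$ is $H^\C$-invariant. Moreover, for $\xi\in\h^\C$ and $u,v\in V$,
\begin{equation}\label{eq:basic}
\sigma(v\xi,u)=\pm\int_X\beta(\xi,\Pi[v,u])\wedge\frac{\omega^{n-1}}{(n-1)!}.
\end{equation}
This vanishes if $u$ is tangent to $Z$ at $v$. Hence $v_1^*\sigma=v_2^*\sigma$.

Now let $[b]\in Q$ lie in the chart, with $b$ near $a$. Consider the Kuranishi family $D^b_\lambda+\theta_b(w)$ at $b$, for small $w\in W_b$. Put it in the gauge $D''^*x'=0$ relative to $a$. This gives a family $D_\lambda+\theta(v(w))$, with $v(w)\in Z$ holomorphic. Each member is equivalent to a harmonic pair by a gauge transformation near the identity. By Theorem~\ref{thm:chart}, $v$ is therefore a section over $Q$ with values in closed orbits.

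The tangent vectors to a family of flat operators are closed. A change of gauge depending on $w$ conjugates them and adds exact forms, so it does not change the pullback of $\sigma$. Proposition~\ref{prop:kur}(1), applied at $a$ and at $b$, gives $v^*\sigma=\sigma|_{W_b}$. Thus $v^*\sigma$ and $\sigma_Q$ agree at $[b]$. As $[b]$ was arbitrary and the section does not matter, they agree everywhere.
\end{proof}

In particular, in the chart $\varphi_a$ the form $\sigma_Q$ is holomorphic and independent of $\lambda$. If $[a]\in Q$, it is the constant symplectic form $\sigma|_W$. The same construction applies to the charts $\varphi'_a$. Their operators are $\lambda^{-1}$ times the previous ones, so their forms are $\lambda^{-2}\sigma_Q$. Together these forms define a fiberwise symplectic form on $\PP^1\times Q$ with values in $\cO(2)$. By \eqref{eq:sigma} and \eqref{eq:tau}, it is real with respect to $\tau$.

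We use the twistor construction in the following form.

\begin{theorem}[{\cite[Theorem 3.3]{HKLR}}]\label{thm:HKLR}
Let a complex manifold fibered over $\PP^1$ carry a holomorphic fiberwise symplectic form with values in $\cO(2)$, and a compatible antiholomorphic involution covering the antipodal map. Then the real sections with normal bundle $\cO(1)^{\oplus2m}$ form a hyperk\"ahler manifold, possibly of indefinite signature. Evaluation at $\lambda$ is a local biholomorphism to the fiber, for the complex structure indexed by $\lambda$. The twisted form is
\[
(\omega_2+i\omega_3)+2\lambda\omega_1-\lambda^2(\omega_2-i\omega_3),
\]
where $\omega_1,\omega_2,\omega_3$ are the K\"ahler forms.
\end{theorem}

Suppose that the total space is topologically $\PP^1\times L$, and that all horizontal lines are real sections of this kind. Then $L$ is an open subset of the manifold of sections, since the continuous map sending a point to its line is a right inverse to evaluation at $0$. So $L$ inherits the hyperk\"ahler structure.

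\begin{proof}[Proof of Theorem~\ref{thm:A}]
It remains to construct the metric. By \eqref{eq:transition}, the normal bundle of $\PP^1\times\{[a]\}$ in $\PP^1\times Q$ is $W\otimes\cO(1)$. Hence Theorem~\ref{thm:HKLR} applies. By \eqref{eq:tau}, the real sections of the normal bundle are $x+\lambda jx$ with $x\in W$. From \eqref{eq:sigma},
\[
\sigma(x+\lambda jx,y+\lambda jy)=\sigma(x,y)-2\lambda\Imag\langle x,y\rangle-\lambda^2\overline{\sigma(x,y)}.
\]
So the hyperk\"ahler structure at $[a]$ is the restriction to $W$ of the flat structure of $\sC$. In particular, the metric is the $L^2$-metric and is positive definite.
\end{proof}

\section{Poisson structure}\label{sec:poisson}

In this section we prove Theorem~\ref{thm:C}. Let $\M^\circ$ be the union of the open strata, which is open and dense in $\M$.

\subsection{The normalization}
Let $\tT\to\T$ be the normalization. Since $\T$ is locally a product over $\PP^1$, the fibers of $\tT$ are the normalizations $\tM_\lambda$.

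Scaling on $V$ makes $Y$ a cone. The normalization of an irreducible component of $Y$ is $\Spec R$, where
\[
R=\bigoplus_{d\geq0}R_d,\qquad R_0=\C,
\]
is a finitely generated graded normal domain. Its vertex is its only point over $0\in Y$. Thus every point of $\tM_\lambda$ is the vertex of such a cone, in the chart centered at its image.

The charts show that the preimage of a line $\PP^1\times\{[a]\}$ is a finite unramified cover of it. It is therefore a disjoint union of holomorphic sections, which we call \emph{lifted lines}. Let $\tM$ be the set of all lifted lines, with the topology of $\tM_0$. Then $\tT=\PP^1\times\tM$ as sets.

This identification is a homeomorphism. Indeed, suppose that $p_l\to p$ in $\tM_0$. The image lines converge uniformly in $\T$. By properness, the lifted line of $p_l$ eventually lies in any given neighborhood of the union of the lifted lines over the image of $p$. As it is connected, it converges uniformly to the lifted line of $p$. So $\PP^1\times\tM\to\tT$ is continuous, and it is proper because both sides are proper over $\T$.

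This proves the first assertion of Theorem~\ref{thm:C}. The involution $\tau$ lifts to $\tT$. The lift preserves every lifted line over $\M^\circ$, and hence every lifted line by continuity.

\subsection{The bracket and its leaves}
All strata have even dimension, so all local irreducible components of $\M_\lambda$ have even dimension. By local triviality, a stratum that is not open is, near each of its points, properly contained in every local irreducible component through that point. Hence the preimage of $\M\setminus\M^\circ$ has codimension at least two in $\tM_\lambda$.

By normality, the Poisson bracket on $\M^\circ$ extends uniquely to the structure sheaf of $\tM_\lambda$. It is nondegenerate on the regular locus, because its Pfaffian has no zeros outside codimension two. We write $\sigma$ for the corresponding symplectic form.

Consider a local model $\Spec R$. Lemma~\ref{lem:form} shows that the bracket is independent of $\lambda$ in the chart. Applied to the rescaled sections $y\mapsto tv(t^{-1}y)$, it shows that $\sigma$ has weight $2$. A homogeneous holomorphic germ at the vertex belongs to $R$, so
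\begin{equation}\label{eq:weight}
\{R_d,R_e\}\subset R_{d+e-2}.
\end{equation}
This proves Theorem~\ref{thm:C}(1).

Next apply Lemma~\ref{lem:form} to sections of the form $(w,y')\mapsto w+v'(y')$. It shows that $\sigma$ is the sum of $\sigma|_W$ and a form pulled back from the open strata of $Y'$. So the $\C$-valued bracket on $R_1$ is nondegenerate on the subspace $W^*$.

By the \emph{rank} of a point we mean the rank of the bracket on its Zariski cotangent space. The following is a graded version of Kaledin's product decomposition \cite{Kal}.

\begin{proposition}\label{prop:split}
Let $E\subset R_1$ be a maximal subspace that contains $W^*$ and on which the bracket is nondegenerate. There is an isomorphism of Poisson cones
\[
\Spec R=E^*\times S,
\]
where the vertex $0\in S$ is the only point of $S$ of rank zero.
\end{proposition}
\begin{proof}
Choose a Darboux basis of $E$. By \eqref{eq:weight}, its Hamiltonian derivations are locally nilpotent. They commute, and they act on $\Sym E$ as the partial derivatives. Taylor expansion therefore gives $R=\Sym E\otimes R'$, where $R'$ is the Poisson centralizer of $E$. Put $S=\Spec R'$.

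By the maximality of $E$, we have $\{R'_1,R'_1\}=0$. Together with \eqref{eq:weight}, this shows that the vertex of $S$ has rank zero. So the vertex of $\Spec R$ has rank $\dim E\geq\dim W$. This applies to every point of $\tM_\lambda$, in its own chart. Hence the rank of any point is at least the dimension of the stratum that contains its image in $\M$.

Let $S_0\subset S$ be the closed cone of points of rank zero. Near the vertex, the finite map to $\M_\lambda$ sends $E^*\times S_0$ into the union of the strata of dimension at most $\dim E$. Therefore $\dim S_0=0$, and $S_0=\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
By Proposition~\ref{prop:split}, the rank satisfies the hypotheses of Lemma~\ref{lem:whitney}. So the components of its level sets form a locally trivial complex Whitney stratification. The component through a vertex is locally $E^*\times\{0\}$, which is a Poisson subspace with nondegenerate bracket. Thus these components are the symplectic leaves. In the charts centered on a lifted line the bracket does not depend on $\lambda$, so the rank is constant along that line. Hence the leaves do not depend on $\lambda$.
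\end{proof}

\subsection{Symplectic singularities}
We use two extension results. A holomorphic form $\alpha$ of top degree on the regular locus extends to a resolution if and only if $\alpha\wedge\bar\alpha$ is locally integrable on the whole space. Moreover, by Kebekus--Schnell \cite[Theorem 1.4]{KS}, if on a reduced irreducible complex space all locally defined forms of top degree extend from the regular locus to a resolution, then so do the forms of every degree.

\begin{proof}[Proof of Theorem~\ref{thm:C}(3)]
Consider a connected component of $\tM_\lambda$, of dimension $2m$. Call a point \emph{good} if the regular part of some neighborhood has finite volume for $\sigma^m\wedge\bar\sigma^m$. Suppose that some point is not good, and choose such a point $p$ of maximal rank.

Write the local model at $p$ as $E^*\times S$, with $\dim S=2m'$. Then $m'>0$, since regular points are good. The points near $p$ outside $E^*\times\{0\}$ have larger rank, so they are good. By Fubini's theorem and scaling, the symplectic volume of $S$ is locally finite on $S\setminus\{0\}$.

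Choose a compact set $N\subset S\setminus\{0\}$ such that the dilates $2^{-l}\cdot N$, $l\geq0$, cover a punctured neighborhood of the vertex. Since the symplectic form has weight $2$,
\[
\sum_{l\geq0}\operatorname{vol}(2^{-l}\cdot N)=\operatorname{vol}(N)\sum_{l\geq0}2^{-4m'l}<\infty .
\]
So $p$ is good, a contradiction.

By normality, every local holomorphic form of top degree on the regular locus is $f\sigma^m$, with $f$ holomorphic across the singularities. Since all points are good, this form extends to a resolution. By the theorem of Kebekus--Schnell, $\sigma$ extends as well.
\end{proof}

\subsection{The metric on the leaves}

\begin{proof}[Proof of Theorem~\ref{thm:C}(4)]
Let $L$ be a leaf. In the charts centered at $p\in L$, the set $\PP^1\times L$ is an open subset of $\D^\circ\times E^*$, so it is a complex submanifold of $\tT$. Inverting the bracket gives a fiberwise symplectic form on it. This form takes values in $\cO(2)$ and is real, because the bracket has the corresponding properties over the dense set $\M^\circ$.

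We compute the normal bundle of the lifted line of $p$. Fix $\lambda$ in the overlap of the two charts. By \eqref{eq:transition}, the maps $v\mapsto t^{-1}T_\lambda(tv)$ extend holomorphically to $t=0$, with value $\lambda^{-1}v$ there. They are $H$-equivariant, so they descend to a holomorphic family of maps on $Y$ near $0$. Each member is an open embedding. By the universal property of normalization, the family lifts to the normalization of $Y$. If $\widetilde T_\lambda$ is the lifted transition map, we conclude that
\[
\lim_{t\to0}t^{-1}\cdot\widetilde T_\lambda(t\cdot y)=\lambda^{-1}\cdot y .
\]
In particular, $\widetilde T_\lambda$ fixes each vertex. It preserves the rank, hence the leaf $E^*\times\{0\}$, on which scaling is linear. So its derivative along the leaf at the vertex is $\lambda^{-1}\,\mathrm{id}$, and the normal bundle is $E^*\otimes\cO(1)$. Theorem~\ref{thm:HKLR} now gives a hyperk\"ahler structure on $L$, a priori indefinite.

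The image of $L$ meets only strata of dimension at most $\dim L$, and $L\to\M_\lambda$ has finite fibers. So the points of $L$ that map to a stratum $Q$ of dimension exactly $\dim L$ form a dense open subset. At such a point $E=W^*$. There the normalization map identifies a neighborhood of the lifted line in $\PP^1\times L$ with a neighborhood of its image in $\PP^1\times Q$, together with the real structures and twisted forms. It is therefore a local hyperk\"ahler isometry. Since $L$ is connected, its metric is positive definite everywhere.
\end{proof}

The Corollary of the introduction follows from Theorem~\ref{thm:C} and Proposition~\ref{prop:betti}. We also recover, in our setting, the conclusion of Verbitsky's theorem \cite{Ver}. The hypothesis below holds, for example, at stable Higgs vector bundles.

\begin{corollary}
If $H$ acts trivially on $V$, then $\tM_\lambda$ is smooth over $[a]$, and $Z$ is a finite union of linear subspaces.
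\end{corollary}
\begin{proof}
Here $Y=Z$, so $R$ is finite over the subalgebra generated by $R_1$. Hence $R'=R/(E)$ is finite over the subalgebra generated by $R'_1$, on which the bracket vanishes. The bracket of $S$ is thus generically zero. It is also generically nondegenerate, so $S$ is a point. Each component of $Z$ is then the image of a linear map $E^*\to V$.
\end{proof}

\section{The role of the dimension}\label{sec:dimension}

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
If $n=1$, then $\bH^2=\bH^0\omega$. By \eqref{eq:basic}, $Z$ is the zero set of the complex moment map for the action of $H^\C$ on $(V,\sigma)$. The same formula shows that $\Pi[w,V]=0$ for every $w\in V^H$, so $W=V^H$. By the proof of Proposition~\ref{prop:types}, the locus of the type of $a$ and the locus of its orbit type coincide near $[a]$. Hence the strata are the components of the orbit types.

By Mayrand \cite[Theorem 1.4]{May}, the linear symplectic quotient $Y$ has a Poisson bracket for which each orbit type stratum, with the form induced by $\sigma$, is a Poisson subspace. By Lemma~\ref{lem:form}, these forms are the $\sigma_Q$. So the brackets of different charts agree on every stratum, and they glue.
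\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
Let $F\subset\mathrm{SU}(2)$ be the binary tetrahedral group. It acts irreducibly on $\C^2$ and on $\fsl_2$. It has two generators, so there is a connected unramified $F$-cover $\Sigma\to\Sigma_0$ of a curve of genus two. Let
\[
X=(\Sigma\times\Sigma)/F,
\]
where $F$ acts diagonally. Let $a=(A,0)$ be the flat $\mathrm U(2)$-bundle with holonomy $F$. It is stable, and its stabilizer $H$ consists of scalars. So $H$ acts trivially on $V$, we have $Y=Z$, and the orbit type is constant near $[a]$.

The graded Lie algebra $\bH^\bullet$ is $(H^\bullet(\Sigma\times\Sigma)\otimes\mathfrak{gl}_2)^F$, with the cup product. Hence
\[
V=H^1(X,\C)\oplus V_1\oplus V_2,\qquad V_i=\Hom_F(H_1(\Sigma,\C),\fsl_2).
\]
The first summand is central and has dimension $8$. Since $\fsl_2^F=0$, an Euler characteristic count on $\Sigma_0$ gives $\dim V_i=6$. For the same reason, $\Pi[v_i,v_i]\in(H^2(\Sigma)\otimes\fsl_2)^F$ vanishes for $v_i\in V_i$.

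By the K\"unneth formula, $\Pi[v_1,v_2]$ is the bilinear map $(\gamma_1,\gamma_2)\mapsto[v_1(\gamma_1),v_2(\gamma_2)]$. A nonzero $v_i$ is surjective, by irreducibility. So this map vanishes only if $v_1=0$ or $v_2=0$. We conclude that
\[
Y=\C^8\times(V_1\cup V_2).
\]
Replacing $X$ by $X\times\PP^{n-2}$ changes neither $V$ nor $Z$, and gives an example in every dimension $n\geq2$.

Suppose that $\M_\lambda$ is a stratified complex symplectic space. Hamiltonian vector fields preserve the local irreducible components and the singular locus. The bracket thus restricts to a holomorphic bivector on the component $\C^8\times V_1\cong\C^{14}$ near $0$, and this bivector is degenerate along $\C^8\times\{0\}$. Its Pfaffian therefore vanishes on a hypersurface. Some point of this hypersurface is a regular point of $\M_\lambda$ and lies in a stratum of dimension at least $13$. This stratum is symplectic, so it has dimension $14$ and is open. The bracket is then nondegenerate at that point, a contradiction.
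\end{proof}

\end{document}
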